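\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm,bm,hyperref}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{lemma}{Lemma}
\newtheorem*{theorem}{Theorem}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cO}{\mathcal O}
\newcommand{\cV}{\mathcal V}
\numberwithin{equation}{section}

\begin{document}

\title{Jacobi metrics at all energies: \\
stationary Randers-Finsler spacetimes \\ with the same orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this article, I classify the pairs of stationary Randers-Finsler spacetimes of dimension at least four that share an open family of unparametrised spatial orbits, when one of them has a magnetic or gravitomagnetic field. The energies of the orbits are not given, and energy levels need not correspond. Locally on an open dense set, either the Jacobi metrics agree after a constant linear transformation of energy and charge, or the two spacetimes form an explicit pair of Carter type. I then determine when the Randers potential can be geometrised for a range of energies at once. Finally, I show that charged orbits determine the Kerr-Newman spacetime up to the linear transformations, whereas the Kerr metric shares its orbits with a family of Wahlquist perfect fluids.
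\end{abstract}

\tableofcontents

\section{Introduction}

The Jacobi metric turns the orbits of a given energy into the geodesics of a metric on space. For static spacetimes it is Riemannian \cite{gibbons}, and for stationary ones it is of Randers-Finsler (RF) type \cite{perlick,cggmw}. Chanda \cite{chanda} extended this Jacobi-Maupertuis-Randers-Finsler (JMRF) metric to spacetimes that are themselves of RF type, whose geodesics describe charged particles. Li and Jia used such metrics for gravitational deflection \cite{lijia}. More recently, Caponio, Germinario and Masiello used them for massive particle surfaces and existence theorems \cite{cgm}.
\smallskip

Chanda also asked which spacetimes share a JMRF metric. He showed that at a chosen energy an RF spacetime shares it with a Lorentzian one, which depends on that energy. What the orbits of one energy determine is settled by a theorem of Burns and Matveev \cite{bm,matveev}: a Randers metric whose 1-form is not closed is fixed by its oriented geodesics, up to a constant factor and a closed form. The related inverse theorems of \cite{az,munoz} also work at prescribed energies.
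\smallskip

An orbit, however, is only a curve, and it does not come marked with its energy. Two spacetimes may have the same orbits and sort them into energy levels differently, so that no JMRF metric of one is equivalent to a JMRF metric of the other. For Newtonian systems with forces independent of velocity, finding all such pairs is Painlev\'e's problem \cite{painleve}. Darboux and Appell gave the classical examples (see \cite{albouy} for the history), and Levi-Civita solved the force-free case \cite{lc}. I know of no earlier classification in the presence of a magnetic force, relativistic or not.
\smallskip

Here I give that classification, locally on an open dense set, in every spatial dimension $n\ge3$. There are two mechanisms. One is a relativistic form of Darboux's transformation. The other is the family of pairs \eqref{pair}, which can mix rest mass with Carter's constant and energy with angular momentum. The main theorem says that there is nothing else.

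Several ingredients are borrowed. The Hamiltonians in \eqref{pair} have the shape found by Carter \cite{carter}, which recurs in higher-dimensional black holes \cite{hoy} and in K\"ahler geometry \cite{acg}. Their potentials obey the recursion known from Benenti's equivalent systems \cite{benenti}. Equation \eqref{M1} is of the kind studied in c-projective geometry and by Topalov \cite{topalov}. From \cite{acg,bmr} I take the idea of building commuting Killing fields from a characteristic polynomial and reducing to Levi-Civita's theorem.
\smallskip

In Section 2, I recall the JMRF metric and formulate the problem. In Section 3, I construct the two kinds of pairs. In Section 4, I reduce the problem to a Newtonian one, which I solve in Section 5 to obtain the theorem. In Section 6, I apply it to geometrisation and to the Kerr-Newman and Kerr metrics.

\section{Preliminaries: JMRF metrics and their orbits}

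Let $S$ be a manifold of dimension $n\ge3$, and let all data be smooth. A stationary RF spacetime over $S$ is given by
\begin{equation}\label{rf}
ds=\sqrt g+A,\qquad g=V^2\left[(dt+W)^2-k\right],\qquad A=\Phi\,(dt+W)+C.
\end{equation}
Here $V>0$ and $\Phi$ are functions, $W$ and $C$ are 1-forms, and $k$ is a Riemannian metric, all on $S$.

I give each worldline a \emph{label} $w=(q,e)$ through $p_0=q$ and the constraint $g^{-1}(p-eA,p-eA)=e^2$. Positive multiples of a label describe the same curves. The geodesics of \eqref{rf} with energy $q$ have $e=1$, light has $e=0$, and the oppositely charged particle has $e=-1$. Put
\begin{equation}
\xi=q-e\Phi+eV,\quad \eta=q-e\Phi-eV,\quad P(w)=\xi\eta,\quad B(w)=qW+eC.
\end{equation}
The constraint says that $\pi=B(w)-p_i\,dx^i$ satisfies $|\pi|_k^2=P(w)$. For future-directed motion with non-zero spatial velocity we have $\xi,\eta>0$, and I call such a label \emph{admissible}. The velocity is then a positive multiple of $\pi^\sharp$, so the reduced action $-p_i\,dx^i$ is the JMRF metric
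\begin{equation}\label{jmrf}
ds_J=\sqrt{P(w)\,k}-B(w).
\end{equation}
This is the metric of \cite{chanda} up to the relative sign of its two terms, which reverses the direction of travel. With the present sign, $e=0$ gives $q$ times the optical metric $\sqrt k-W$, so the discrepancy between the two reported there disappears.

An \emph{orbit} is an oriented unparametrised extremal of \eqref{jmrf} for some admissible label. Positivity of $ds_J$ is not needed. With a suitable parameter $s$ and $v=\dot{\bm x}$, the orbits are the solutions of
\begin{equation}\label{eom}
\nabla_vv=\mathbf X(w)+\mathbf Y(w)v,\qquad k(v,v)=P(w),
\end{equation}
where $\mathbf X(w)=\frac12\nabla P(w)$ and $k(\mathbf Y(w)v,\cdot)=\iota_v\,dB(w)$. A \emph{state} is a triple $(\bm x,v,w)$ with $w$ admissible and $k(v,v)=P(w)$. Thus $(\bm x,v,\xi)$ are co-ordinates on the space of states.

I call the spacetime \emph{magnetic} if there is no open set on which both $dW$ and $dC$ vanish. A second spacetime over $S$, marked with tildes, \emph{shares orbits} with the first if there is an open set $\cO$ of states of the first, projecting onto $S$, such that every orbit starting in $\cO$ is near its initial point an orbit of the second. The set $\cO$ may be small, and nothing is assumed about the labels in the second spacetime.
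\bigskip

\noindent
I will use Levi-Civita's theorem in the following form \cite{lc,bolmat}. Write $u\odot u'$ for the endomorphism $v\mapsto\ip{u'}vu+\ip uvu'$. Let $L_N$ be a positive self-adjoint endomorphism field on a Riemannian manifold $(N,h_N)$, with eigenvalues of constant multiplicity, such that $\nabla_vL_N=\Lambda\odot v$ for some vector field $\Lambda$. Then locally
\begin{equation}\label{lcform}
N=N_1\times\dots\times N_r,\quad h_N=\sum_a|\Pi_a|\,h_a,\quad L_N|_{TN_a}=x_a\,\mathrm{Id},\quad \Pi_a=\prod_{a'\ne a}(x_a-x_{a'}).
\end{equation}
Here $h_a$ is a metric on $N_a$, and $x_a>0$ is a function on $N_a$ that is constant if $\dim N_a>1$. The $x_a$ are everywhere distinct. Conversely, for any such data the metric
\begin{equation}\label{lcconn}
\tilde h_N=\delta^{-1}h_N(L_N^{-1}\cdot,\cdot),\quad\delta=\det L_N,\qquad\text{satisfies}\qquad\tilde\nabla_vv=\nabla_vv-v(\log\delta)\,v.
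\end{equation}

\section{Two ways of sharing orbits}

\subsection{Dual spacetimes}

I call two spacetimes \emph{dual} if there is a constant $T\in GL(2,\mathbb R)$, taking admissible labels to admissible labels, such that
\begin{equation}\label{dual}
\boxed{\ \tilde P(Tw)\,\tilde k=P(w)\,k,\qquad d\tilde B(Tw)=dB(w)\qquad\text{for all }w.\ }
\end{equation}
Their JMRF metrics agree up to closed forms, so they have the same orbits, with $q/e$ changed by a M\"obius transformation. Every $T$ for which $w_*=T^{-1}(1,0)$ is admissible on $S$ gives a dual, namely
$$\tilde k=P(w_*)k,\qquad \tilde P=P\circ T^{-1}/P(w_*),\qquad \tilde B=B\circ T^{-1}.$$
This is the familiar linear mixing of $t$ with the Kaluza-Klein co-ordinate.

\subsection{Newtonian spacetimes}\label{sec:newt}

I call a spacetime \emph{Newtonian} if there are a linear form $\tau(w)\ne0$ and a quadratic form $\mathcal E(w)$, both with constant coefficients, such that
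$$P(w)\,k=2(\mathcal E-\tau^2U)\,h,\qquad dB(w)=\tau\,d\cA$$
for some Riemannian metric $h$, function $U$ and 1-form $\cA$. By the classical Maupertuis principle, its orbits are the trajectories at energy $\mathcal E$ of
\begin{equation}\label{ham}
H=\tfrac12|p+\tau\cA|_h^2+\tau^2U.
\end{equation}

If $w_0$ spans $\ker\tau$, the condition says that $dB(w_0)=0$ and that the polar form $P(w_0,\cdot)$ has constant direction. Taking $w_0=(1,0)$ or $(q_0,1)$, we find locally three possibilities, with $q_0,q_1$ constant:
\begin{equation}\label{newtlist}
\begin{aligned}
&\text{(a)}\quad dA=0;\qquad\qquad\text{(b)}\quad dW=0,\quad d\Phi=0;\\
&\text{(c)}\quad d(q_0W+C)=0,\quad V^2=(\Phi-q_0)(\Phi-q_1).
\end{aligned}
\end{equation}

Every Hamiltonian \eqref{ham} arises locally from a spacetime. Subtract a constant from $U$ to make it negative, which changes no trajectory. The Lorentzian metric
\begin{equation}\label{lorentz}
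g=-\frac{(dt+\cA)^2}{2U}-h,\qquad A=0,
\end{equation}
then has $\tau=q$ and $\mathcal E=-e^2/2$. Its orbits are the trajectories with $\tau>0$ and $H\le0$.

\subsection{Carter pairs}\label{sec:pairs}

Take data \eqref{lcform} and an integer $b\ge0$. On each $N_a$ choose a function $f_a$ and a 1-form $\cA_a$, with $\cA_a=0$ if $\dim N_a=1$. Choose constants $c_0,\dots,c_{2b}$, and define for $-1\le j\le2b$
\begin{equation}\label{moments}
m_j=\sum_a\frac{x_a^jf_a}{\Pi_a}+\sum_{i=0}^jc_i\,\mathsf h_{j-i},\qquad\text{where }\ \sum_{i\ge0}\mathsf h_iz^i=\prod_a(1-zx_a)^{-1}.
\end{equation}
Locally these are exactly the solutions of
\begin{equation}\label{rec}
d_am_j=d_a(x_am_{j-1}),\qquad 0\le j\le2b,
\end{equation}
where $d_a$ differentiates along $N_a$. They are solutions because $(x_{a'}-x_a)/\Pi_{a'}$ and $(1-zx_a)\sum\mathsf h_iz^i$ are constant along $N_a$. Conversely, \eqref{rec} makes the mixed derivatives of $(x_a-x_{a'})m_{-1}$ along $N_a$ and $N_{a'}$ vanish. By induction on the number of factors, $m_{-1}$ is then determined by its restrictions to the factors through one point, and these can be matched by choosing the $f_a$. Each subsequent $m_j$ is determined up to the constant $c_j$.

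On $S=N\times\mathbb R^b$, with co-ordinates $\varphi^0,\dots,\varphi^{b-1}$ on $\mathbb R^b$, define
\begin{equation}\label{pair}
\boxed{\begin{aligned}
2H&=\sum_a\frac{|p_a-I(x_a)\cA_a|^2_{h_a}}{|\Pi_a|}+\sum_{i,j=0}^bm_{i+j}I_iI_j,\\
2\tilde H&=\delta\left[\sum_a\frac{|x_a\tilde p_a-I(x_a)\cA_a|^2_{h_a}}{x_a|\Pi_a|}+\sum_{i,j=0}^bm_{i+j-1}I_iI_j\right].
\end{aligned}}
\end{equation}
Here $p_a,\tilde p_a$ are the momenta along $N_a$, and the coefficients of $I(z)=\sum_{j=0}^bI_jz^j$ are read as
$$(I_0,\dots,I_b)=(p_{\varphi^0},\dots,p_{\varphi^{b-1}},\tau)\ \text{ in }H,\qquad (I_0,\dots,I_b)=(\tilde\tau,\tilde p_{\varphi^0},\dots,\tilde p_{\varphi^{b-1}})\ \text{ in }\tilde H.$$
I require the $b\times b$ matrices $(m_{i+j})$ and $(m_{i+j+1})$, $0\le i,j<b$, to be positive definite. Both Hamiltonians then have the form \eqref{ham}, and I call them a \emph{Carter pair}.

To compare their trajectories, fix the conserved polynomial $I$. On $N$, the Hamiltonian $H$ has metric $h_N$, magnetic form $-\sum I(x_a)\,d\cA_a$ and potential $\cV=\frac12\sum m_{i+j}I_iI_j$. Likewise $\tilde H$ has metric $\tilde h_N$, magnetic form $-\sum I(x_a)\,d\cA_a/x_a$ and potential $\tilde\cV=\frac\delta2\sum m_{i+j-1}I_iI_j$. The recursion \eqref{rec} is equivalent to
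\begin{equation}\label{dV}
d\tilde\cV=\delta\;d\cV\circ L_N^{-1}\qquad\text{for all }I.
\end{equation}
Put $d\tilde s=ds/\delta$, so that $\tilde v=\delta v$. Both force terms of $\tilde H$ are then $\delta^2$ times those of $H$, and $\tilde\nabla_{\tilde v}\tilde v=\delta^2\nabla_vv$ by \eqref{lcconn}. Hence the motions on $N$ agree. The remaining co-ordinates agree as well, since
$$\frac{d\varphi^j}{d\tilde s}=\frac{\partial\tilde H}{\partial I_{j+1}}=\delta\Big[\sum_im_{i+j}I_i-\sum_ax_a^j\cA_a(v)\Big]=\delta\,\frac{\partial H}{\partial I_j}.$$

Thus the two Hamiltonians have the same unparametrised trajectories. At each point $(v,\tau)\mapsto(\delta v,\tilde\tau)$ is a linear isomorphism, so $\tilde\tau\neq0$ when $v=0$ and $\tau\ne0$. After changing the signs of $\tilde\tau$ and $\tilde\cA$ if necessary, all sufficiently slow trajectories are timelike orbits of both metrics \eqref{lorentz}. These two Lorentzian spacetimes therefore share orbits.

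\section{Recovering the labels from the orbits}\label{sec:labels}

Suppose now that a magnetic spacetime shares orbits with another spacetime. I start in an arbitrary open subset of $S$, and pass freely to smaller non-empty open subsets of $S$ and $\cO$. In particular, $\mathbf Y\ne0$ at every point. In this section $\equiv$ means equality modulo $v$, and a \emph{generic} $v$ is one outside a proper algebraic subset. The assumption $n\ge3$ enters mainly through the following fact.

\begin{lemma}\label{alg}
Let $Y\ne0$ be skew for a Euclidean metric on $\mathbb R^n$, and let $Q$ be a homogeneous polynomial map with $v\wedge Yv\wedge Q(v)=0$ for all $v$. Then $Q=p_1v+p_2Yv$ with polynomials $p_1,p_2$. In particular, a constant $Q$ vanishes, and a trace-free linear $Q$ is a multiple of $Y$.
\end{lemma}

\begin{proof}
The formula holds with rational $p_1,p_2$, where $p_1=\ip Qv/|v|^2$. Thus
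$$|v|^2\,Q\wedge Yv=\ip Qv\,v\wedge Yv.$$
If the irreducible polynomial $|v|^2$ divided $v\wedge Yv$, the quotient would be a constant bivector $\omega\neq0$ with $v\wedge\omega=0$ for all $v$. This is impossible for $n\ge3$. So $p_1$ is a polynomial, and hence so is $p_2Yv$. Since $Y$ has rank at least two, the components of $Yv$ have no common factor, and $p_2$ is a polynomial.
\end{proof}

\subsection{The curve of accelerations}

Write $\mathbf X=\xi^2X_++\xi\eta X_0+\eta^2X_-$ and $\mathbf Y=\xi Y_++\eta Y_-$. At fixed $(\bm x,v)$, the acceleration \eqref{eom} modulo $v$ is, up to a term independent of $\xi$,
\begin{equation}\label{curve}
c_v(\xi)=\xi^2X_++\xi\,Y_+v+\frac{|v|^2}\xi Y_-v+\frac{|v|^4}{\xi^2}X_-.
\end{equation}

First I show that the second label may be taken to depend smoothly on the state. Let $\jmath$ and $\tilde\jmath$ send a state of either spacetime to $(\bm x,v,\ddot{\bm x}\bmod v)$ in a common chart. By \eqref{curve}, over each $(\bm x,v)$ the points where $\tilde\jmath$ is not an immersion have finite image, while $\jmath$ is finite-to-one for generic $v$. The states that $\jmath$ sends into this image therefore form a $\sigma$-compact set without interior.

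The rest of $\cO$ is covered by countably many closed sets of the following kind. Each consists of the states whose orbit agrees, over a fixed small length, with an orbit of the second spacetime starting with the same $(\bm x,v)$ in a fixed compact set near which $\tilde\jmath$ is an embedding. By Baire's theorem one of these sets has interior. There $\tilde\jmath^{-1}\circ\jmath$ is a smooth map $(\bm x,v,w)\mapsto(\bm x,v,\tilde w)$ that takes orbits to orbits.

Along an orbit we now have $\tilde w=\mu(s)\tilde w_0$, with $\tilde w_0$ constant and $\mu=d\tilde s/ds>0$. With $D=\tilde\nabla-\nabla$, the two equations \eqref{eom} give
\begin{equation}\label{match}
\mathbf X(w)+\mathbf Y(w)v+D(v,v)-\frac{\dot\mu}\mu\,v=\tilde{\mathbf X}(\tilde w)+\tilde{\mathbf Y}(\tilde w)v.
\end{equation}
Let $\Gamma_v$ be the complex Zariski closure of the image of $c_v$. It is irreducible, so \eqref{match} shows that $\tilde\Gamma_v$ is a translate of $\Gamma_v$ for generic $v$ occurring in $\cO$.

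I call the point $\bm x$ \emph{parabolic} if there is a linear form $\tau=\tau_+\xi+\tau_-\eta$ such that
\begin{equation}\label{parab}
\mathbf Y=\tau Y,\qquad\mathbf X=\tau^2X+PX'
\end{equation}
at $\bm x$. Equivalently, $Y_\pm=\tau_\pm Y$ and $X_\pm=\tau_\pm^2X$. For generic $v$, Lemma \ref{alg} then shows that $\Gamma_v$ is a parabola if $X\ne0$ and a line if $X=0$. In both cases it is parametrised isomorphically by $\tau$.

\begin{lemma}\label{birat}
If $\bm x$ is not parabolic, then for generic $v$ the map $c_v$ has poles at both $0$ and $\infty$, and is birational onto $\Gamma_v$.
\end{lemma}

\begin{proof}
If $(X_+,Y_+)$ or $(X_-,Y_-)$ vanished, $\bm x$ would be parabolic. This gives the poles. Suppose that birationality fails for a Zariski dense set of $v$. By L\"uroth's theorem $c_v=\hat c\circ u$, with $\hat c$ birational and $\deg u\ge2$. The poles of $\hat c$ pull back to $\{0,\infty\}$.

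If $\hat c$ has two poles, we may take $u=\xi^m$ with $m\ge2$. This is impossible, since $\xi$ or $\xi^{-1}$ occurs in \eqref{curve}. So we may take $\hat c$ to be a polynomial and $u$ a Laurent polynomial with poles at $0$ and $\infty$. If $\deg\hat c\geq2$, then $\deg \hat c=2$ and these poles are simple. If $\deg\hat c=1$, the coefficients in \eqref{curve} are parallel modulo $v$. Then $X_\pm=0$ by Lemma \ref{alg}, and the poles are again simple.

Thus we may take $u=\xi+\varsigma/\xi$ with $\varsigma=\varsigma(v)\ne0$. Comparing coefficients gives $|v|^2Y_-v\equiv\varsigma Y_+v$ and $|v|^4X_-\equiv\varsigma^2X_+$. By Lemma \ref{alg}, $Y_-=\varsigma_0Y_+\neq0$ for a constant $\varsigma_0$. Hence $\varsigma=\varsigma_0|v|^2$ and $X_-=\varsigma_0^2X_+$, so $\bm x$ is parabolic.
\end{proof}

It follows that $\tilde{\mathbf Y}\ne0$ too. Otherwise $\tilde\Gamma_v$ would be a point, a line or a hyperbola, with directions at infinity among the fixed vectors $\tilde X_\pm$. But $\Gamma_v$ is a parabola, or has degree at least three, or has a direction $Y_\pm v$ at infinity, and Lemma \ref{alg} excludes a match in the last case.

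Counting places at infinity now shows that a point is parabolic for both spacetimes or for neither. Being parabolic is a closed condition, so we may assume that all points are parabolic or that none is.

\subsection{Non-parabolic points}\label{sec:nonpar}

By Lemma \ref{birat}, the two parametrisations differ by an automorphism of $\mathbb C^*$, so $\tilde\xi$ is a multiple of $\xi^{\pm1}$. The exponent is locally constant by continuity. After exchanging the names of $\tilde\xi$ and $\tilde\eta$ if necessary, we have $\tilde\xi=\alpha_+\xi$ and $\tilde\eta=\alpha_-\eta$ with smooth $\alpha_\pm(\bm x,v)>0$. Comparing coefficients,
$$X_\pm\equiv\alpha_\pm^2\tilde X_\pm,\qquad Y_\pm v\equiv\alpha_\pm\tilde Y_\pm v.$$
If $X_+\ne0$, then $X_+$ and $\tilde X_+$ are parallel because $n\geq3$, and $\alpha_+$ is independent of $v$. If $X_+=0$, then $Y_+\ne0$, and Lemma \ref{alg} gives the same conclusion. The same holds for $\alpha_-$. Therefore
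\begin{equation}\label{linear}
\tilde w=T(\bm x)\,w,\qquad\tilde k=f(\bm x)\,k,
\end{equation}
with $T$ smooth and invertible.

I claim that \eqref{linear} always implies duality. The direction of $\tilde w$ is constant along orbits, so $T^{-1}(d_vT)$ has an open set of eigenvectors and is scalar. Thus $T=t(\bm x)T_0$ with $t>0$ and $T_0$ constant. With $\varrho=f/t$ we get $\tilde P(T_0w)\tilde k=\varrho^2P(w)k$.

Fix $w$, and let $u$ be a unit vector for the metric $P(w)k$. Subtracting the Euler-Lagrange equations of the two JMRF metrics gives
$$d\varrho-d\varrho(u)\,u^\flat+\iota_u\big(d\tilde B(T_0w)-\varrho\,dB(w)\big)=0.$$
This holds on an open subset of the unit sphere, and hence on all of it. Its even and odd parts give $d\varrho=0$ and $d\tilde B(T_0w)=\varrho\,dB(w)$. So $T_0/\varrho$ satisfies \eqref{dual}. It takes one admissible label to an admissible label, and hence all of them.

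\subsection{Parabolic points}

Here the data in \eqref{parab} can be chosen smoothly, and $(\bm x,v,\tau)$ serve as local co-ordinates on $\cO$. Put $\rho=\tilde\tau(\tilde w)$. Equation \eqref{match} becomes
\begin{equation}\label{match2}
\tau^2X+\tau Yv+Q(v)-\frac{\dot\mu}\mu\,v=\rho^2\tilde X+\rho\,\tilde Yv,
\end{equation}
with $Q$ quadratic. I claim that
\begin{equation}\label{affine}
\rho=\alpha\tau+\beta(v),\qquad\dot\mu/\mu=\gamma\tau+\theta(v),
\end{equation}
for functions $\alpha\ne0$, $\gamma$ and 1-forms $\beta,\theta$ on $S$.

If $\Gamma_v$ is a line, then $X=\tilde X=0$. Lemma \ref{alg} gives $Y=\alpha\tilde Y$ and $Q\equiv\beta(v)\tilde Yv$ with $\beta$ linear, which is the first formula.

If $\Gamma_v$ is a parabola, its two parametrisations differ by an affine map $\rho=\alpha(v)\tau+\beta(v)$. Then $X\equiv\alpha^2\tilde X$, so $\alpha$ is independent of $v$. Next,
$$2\alpha\beta(v)\,v\wedge\tilde X=v\wedge(Y-\alpha\tilde Y)v.$$
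The components of $v\wedge\tilde X$ have no common factor, so $\beta$ is linear. In both cases \eqref{match2} now makes $(\dot\mu/\mu)v$ a quadratic polynomial in $(\tau,v)$, which gives the second formula.
\smallskip

The linear form $\tau$ may still depend on $\bm x$. Complete it to a basis $\tau,\sigma$, and write its differential in $\bm x$ as $d\tau=\nu_0\tau+\nu\sigma$, with 1-forms $\nu_0,\nu$. Do the same for $\tilde\tau$. Differentiating the first formula of \eqref{affine} along an orbit gives
\begin{equation}\label{irr}
\tilde\nu(v)\,\tilde\sigma=\alpha\,\nu(v)\,\sigma+R(\tau,v),
\end{equation}
with $R$ a polynomial.

Suppose $\nu\ne0$. Then $\tau$ cannot divide $P$ on an open set. Indeed, if $P=\tau\sigma$, the coefficient of $\sigma^2$ in $dP$ is $\nu$, and it vanishes by \eqref{parab}. So we may normalise $P=\pm(\tau^2-\sigma^2)$. Now $\sigma^2=\tau^2\mp k(v,v)$ is an irreducible polynomial, and $\sigma$ is not rational. By \eqref{irr}, $\tilde\nu\ne0$, and the same normalisation applies to $\tilde P$.

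Squaring \eqref{irr} shows first that $R=0$, and then that the irreducible polynomials $\sigma^2$ and $\tilde\sigma^2=(\alpha\tau+\beta)^2\mp\tilde k(v,v)$ are proportional. This forces $\beta=0$, $\tilde\sigma=\pm\alpha\sigma$ and $\tilde k=\alpha^2k$. We have reached \eqref{linear}, so the spacetimes are dual. The case $\tilde\nu\ne0$ is symmetric.

There remains $\nu=\tilde\nu=0$, where $\tau$ and $\tilde\tau$ can be taken with constant coefficients. By \eqref{parab}, $dB(w)$ is $\tau$ times a closed form, and the class of $P$ modulo $\tau^2$ has constant direction. The same holds with tildes. Thus \emph{either the spacetimes are dual, or both are Newtonian and \eqref{affine} holds}.

\section{Classification of spacetimes that share orbits}

It remains to treat two Hamiltonians \eqref{ham}. From now on $\ip\cdot\cdot$ and $\nabla$ refer to $h$, and $\tilde\nabla$ to $\tilde h$. In Hamiltonian time, the first system is
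\begin{equation}\label{newton}
\nabla_vv=\tau^2X+\tau Yv,\qquad X=-\nabla U,\qquad\ip{Yu}{u'}=\Omega(u,u'),\qquad\Omega=d\cA\ne0.
\end{equation}
Passing to Hamiltonian time rescales $v$ and $\rho$ by functions of $\bm x$. So \eqref{match2} and \eqref{affine} keep their form, now with $Q(v)=D(v,v)$ and $\dot\rho=(\dot\mu/\mu)\rho$. Being polynomial in $(\tau,v)$, they hold identically.

\subsection{A linear system}

Put $Z_0=\beta^\sharp/\alpha$. The powers of $\tau$ in \eqref{match2} give
$$X=\alpha^2\tilde X,\qquad\alpha\tilde Yv=Yv-\gamma v-2\ip{Z_0}vX,\qquad D(v,v)=\theta(v)v+\beta(v)^2\tilde X+\beta(v)\tilde Yv.$$
The trace of the second equation gives $n\gamma=-2\ip{Z_0}X$, while the $\tau^2$ term of $\dot\rho=(\gamma\tau+\theta(v))\rho$ gives $\gamma=\ip{Z_0}X$. Hence both vanish. Using also the term of $\dot\rho$ linear in $\tau$, we obtain
\begin{equation}\label{D}
D(v,v)=\theta(v)v+\ip{Z_0}vYv-\ip{Z_0}v^2X,\qquad\theta=d\log|\alpha|-\iota_{Z_0}\Omega.
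\end{equation}
Taking the trace of $D$,
$$d\log(\det\tilde h/\det h)=(n+2)\theta-d\log|\alpha|.$$
Thus $\theta=d\log\psi$ for a positive function $\psi$, and we may take $d\tilde s=\psi\,ds$.

Define $\kappa=\alpha/\psi$, define $L$ by $\tilde h=\psi\,h(L^{-1}\cdot,\cdot)$, and put $Z=LZ_0$. The relations above become
\begin{equation}\label{scalars}
d\log|\kappa|=\iota_{Z_0}\Omega,\qquad\psi\det L=\mathrm{const}\cdot\kappa,\qquad d\tilde U=\frac{dU\circ L^{-1}}{\kappa^2\psi}.
\end{equation}
The first system has the two conserved quantities
\begin{equation}\label{integrals}
\tilde\tau=\kappa\,(\tau+\ip{Z_0}v),\qquad\tilde H=\frac{\ip{L^{-1}v}v}{2\psi}+\tilde\tau^2\tilde U.
\end{equation}
In particular, $\kappa Z_0$ is a Killing field.

Since $\tilde Y$ is skew for $\tilde h$, the endomorphism $\tilde YL$ is skew for $h$. This reads
\begin{equation}\label{M2}
[Y,L]=2\,X\odot Z.
\end{equation}
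Next, $\tilde\nabla\tilde h^{-1}=0$ reads $\nabla_vL=\theta(v)L-D_vL-LD_v^*$, where $D_v=D(v,\cdot)$. By \eqref{D},
$$D_vL+LD_v^*=\theta(v)L+\tfrac12L\theta^\sharp\odot v+\tfrac12Yv\odot Z+\ip{Z_0}v\big(\tfrac12[Y,L]-X\odot Z\big).$$
The last term vanishes by \eqref{M2}, which leaves
\begin{equation}\label{M1}
\nabla_vL=\Lambda\odot v-\tfrac12\,Yv\odot Z,\qquad\Lambda=-\tfrac12L\theta^\sharp.
\end{equation}

\subsection{Eigenspaces and Killing fields}

We may assume that the eigenspaces $E$ of $L$ have constant dimension. Write $l_E$ for the eigenvalue, and $u_E$ for the component of a vector $u$ in $E$. We may also assume that each of $X_E$, $Z_E$, $dl_E$ and $\Omega|_E$ vanishes everywhere or nowhere. For sections $u$ of $E$ and $u'$ of $E'$, equations \eqref{M2} and \eqref{M1} read
\begin{align}
(l_E-l_{E'})\,\Omega(u,u')&=2\ip Xu\ip Z{u'}+2\ip Zu\ip X{u'},\label{C2}\\
dl_E(v)\ip u{u'}+(l_E-l_{E'})\ip{\nabla_vu}{u'}&=\ip\Lambda u\ip v{u'}+\ip\Lambda{u'}\ip vu\nonumber\\
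&\quad-\tfrac12\ip Zu\,\Omega(v,u')-\tfrac12\ip Z{u'}\,\Omega(v,u).\label{C1}
\end{align}

Call $E$ \emph{active} if $Z_E\ne0$, and \emph{passive} otherwise. Let $b$ be the number of active eigenspaces, and let $\cB$ be the span of the $Z_E$. By \eqref{C2} with $E'=E$, we have $X_E=0$ for active $E$. It follows that $X\perp\cB$ and $\Omega|_\cB=0$.

Let $F$ be passive. By \eqref{C1}, $dl_F$ vanishes on $F^\perp$. For $f\in F$ and $E,E'\ne F$, the two equations give
$$\ip{\nabla_uu'}f=\frac{\ip\Lambda f\ip u{u'}}{l_{E'}-l_F}-\frac{\ip Zu\ip Z{u'}\ip Xf}{(l_E-l_F)(l_{E'}-l_F)}.$$
This is symmetric in $u,u'$, so $F^\perp$ is integrable.

Now define polynomials in a parameter $z$ by
\begin{equation}\label{K}
\chi(z)=\prod_{E\text{ active}}(z-l_E)=\sum_{j=0}^b\chi_jz^j,\qquad K(z)=\chi(z)(L-z)^{-1}Z=\sum_{j=0}^{b-1}K_jz^j.
\end{equation}

\begin{lemma}\label{eig}
We have $\Lambda\perp\cB$, and $dl_E=\iota_{Z_E}\Omega$ for active $E$. If $K(z)$ is a Killing field for some value of $z$, then it preserves $L$.
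\end{lemma}

\begin{proof}
Once $\Lambda\perp\cB$ is known, the formula for $dl_E$ is \eqref{C1} with $u=u'=Z_E$. It implies that all eigenvalues are constant along $\cB$, and that
\begin{equation}\label{moment}
d\chi(z)=\iota_{K(z)}\Omega.
\end{equation}
So if $K(z)$ is Killing, it preserves $\Omega$, $Y$ and the eigenvalues. It is tangent to the integrable distribution $F^\perp$ for each passive $F$, so it preserves $F$ as well. It therefore remains to show that $\Lambda\perp\cB$, and that a Killing $K(z)$ preserves the active eigenspaces.
\smallskip

\noindent\emph{Case $X\ne0$.} Choose $F$ with $X_F\ne0$, which is necessarily passive. For active $E$ and $u,u'\in E$, equations \eqref{C1} and \eqref{C2} give
$$dl_E(X_F)\ip u{u'}=\frac{2|X_F|^2}{l_E-l_F}\ip Zu\ip Z{u'}.$$
Hence $\dim E=1$. The distributions $\cB$ and $\cB+F$ are therefore intersections of complements of passive eigenspaces, and so are integrable.

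On a leaf of $\cB+F$ we have $dU\ne0$ and, by \eqref{scalars}, $d\tilde U=dU/(l_F\kappa^2\psi)$. So on that leaf $l_F\kappa^2\psi$ is a function of $U$, and it is constant along $\cB$. The same is true of $l_F$ and $\kappa$, and hence of $\psi$. This means $\Lambda\perp\cB$.

On the same leaf, \eqref{C2} now gives $dl_E=-2|Z_E|^2\,dU/(l_E-l_F)$. The same reasoning shows that $|Z_E|$ is constant along $\cB$. The right side of \eqref{C1} vanishes when all three vectors lie in $\cB$. Therefore $\nabla_{Z_E}Z_{E'}\perp\cB$ for all active $E,E'$. Since $\cB$ is integrable, $[Z_E,Z_{E'}]=0$, and so $K(z)$ preserves each active eigenspace.
\smallskip

\noindent\emph{Case $X=0$.} Now $Y$ preserves every eigenspace. By \eqref{C1}, $dl_E$ vanishes on $E^\perp$, we have $[E,E']\subset E+E'$ for $E\ne E'$, and for sections $u,u'$ of $E$
\begin{equation}\label{bracket}
[u,u']=\Omega(u,u')\,\zeta^E\pmod E,\qquad\zeta^E=\sum_{G\ne E}\frac{Z_G}{l_G-l_E}.
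\end{equation}
Choose an eigenspace $F$ with $\Omega|_F\ne0$, and let $E$ be active.

If $\dim E=1$, then $dl_E=2\Lambda_E^\flat$ vanishes on $F$, and hence on $[F,F]$. By \eqref{bracket} it vanishes on $Z_E$, so $\Lambda_E=0$. If $\dim E\ge2$, then for $v\in E$
\begin{equation}\label{block}
dl_E(v)\,\mathrm{Id}_E=\Lambda_E\odot v-\tfrac12Yv\odot Z_E.
\end{equation}
In dimension at least two, a non-zero product $u\odot u'$ is never scalar. Setting $v=Z_E$ thus gives $\Lambda_E=\frac12YZ_E$, which is orthogonal to $Z_E$. Hence $\Lambda\perp\cB$.

When $\dim E\geq2$, the trace of \eqref{block} gives $(\dim E-2)\,dl_E=0$. So an active $E$ with $dl_E\ne0$ is spanned by $\nabla l_E$ and $Y\nabla l_E$, and a Killing $K(z)$ preserves it. Every other active $E$ has $dl_E=0$ and $Y|_E=0$, by \eqref{block} or because $\dim E=1$. The sum of these remaining eigenspaces is preserved, since its orthogonal complement is.

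Let $E\ne E'$ be two of them, and let $u$ be a section of $E$. Choose sections $f,f'$ of $F$ with $\Omega(f,f')=1$. Since $\iota_u\Omega=0$, the field $u$ preserves $\Omega$. The Jacobi identity and \eqref{bracket} then give
$$[u,[f,f']]=\big(\Omega([u,f],f')+\Omega(f,[u,f'])\big)\zeta^F=0\pmod{E+F}.$$
Hence $[u,\zeta^F]_{E'}=0$. But $u$ annihilates all eigenvalues, and $[u,Z_G]\in E+G$ for every $G$. It follows that $[u,Z_{E'}]_{E'}=0$, and then that $[u,K(z)]_{E'}=0$. So $K(z)$ preserves $E$.
\end{proof}

By Lemma \ref{eig} and \eqref{scalars}, $\kappa$ is a constant multiple of $\chi(0)$. Thus $K(0)$ is Killing, and it preserves $L$. For the skew endomorphism $J=\nabla K(0)/\chi(0)$ this gives
$$[J,L]=\nabla_{Z_0}L,\qquad\nabla_vZ_0=Jv-\Omega(Z_0,v)Z_0.$$

I now show that every $K(z)$ is Killing. Take $z$ outside the spectrum, and put $Z_1=(L-z)^{-1}Z_0\in\cB$ and $u=(L-z)^{-1}v$. Differentiating $K(z)=\chi(z)(Z_0+zZ_1)$ with the help of \eqref{moment},
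\begin{equation}\label{kill}
\ip{\nabla_vK(z)}v=z\chi(z)\Big[\ip{Jv}u-\ip{(\nabla_vL)Z_1}u+\Omega(Z_1,v)\ip Zu\Big].
\end{equation}
By \eqref{M1} and $\Lambda\perp\cB$,
\begin{align*}
\ip{Jv}u&=\tfrac12\ip{[J,L]u}u=\ip\Lambda u\ip{Z_0}u-\tfrac12\Omega(Z_0,u)\ip Zu,\\
\ip{(\nabla_vL)Z_1}u&=\ip\Lambda u\ip{Z_0}u+\tfrac12\Omega(Z_1,v)\ip Zu-\tfrac12\Omega(v,u)\ip Z{Z_1}.
\end{align*}
Twice the bracket in \eqref{kill} is therefore
$$\ip Zu\big(\Omega(Z_1,v)-\Omega(Z_0,u)\big)+\Omega(v,u)\ip Z{Z_1}.$$
This vanishes, because \eqref{M2} and $X\perp\cB$ give
\begin{align*}
\Omega(Z_1,v)-\Omega(Z_0,u)&=-\ip{[Y,L]Z_1}u=-2\ip Z{Z_1}\ip Xu,\\
\Omega(v,u)&=\tfrac12\ip{[Y,L]u}u=2\ip Xu\ip Zu.
\end{align*}

So $K(z)$ is Killing, and it preserves $L$ by Lemma \ref{eig}. It then preserves its own components in the eigenspaces, hence every $Z_E$, and hence every $K(z')$. At each point $K(l_E)=-\chi'(l_E)Z_E$. Thus $K_0,\dots,K_{b-1}$ are commuting Killing fields that form a basis of $\cB$. They preserve $L$, $Z$, $\Omega$, $\psi$, $U$ and $\tilde U$.

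\subsection{Reduction to a Carter pair}

Let $(N,h_N)$ be the local Riemannian quotient by these fields, and let $L_N$ be induced by $L|_{\cB^\perp}$. The horizontal part of \eqref{M1} is $\nabla_vL_N=\Lambda\odot v$, so $N$ has the form \eqref{lcform}. Since $\det L=\delta\,|\chi(0)|$, equation \eqref{scalars} shows that $\psi\delta$ is constant. Rescaling $\psi$ and $\tilde\tau$ by constants, I arrange $\psi=1/\delta$ and $\kappa=\chi(0)$.

Choose co-ordinates with $K_j=\partial/\partial\varphi^j$. Let $\vartheta^j=d\varphi^j+\cC_j$ annihilate $\cB^\perp$, where the $\cC_j$ are 1-forms on $N$. By \eqref{moment}, the closed form $\Omega+d\sum_{j<b}\chi_j\vartheta^j$ is annihilated by every $K_j$. So there is a 1-form $\cC_b$ on $N$ such that, in a suitable gauge,
$$\cA=-\sum_{j<b}\chi_j\vartheta^j-\cC_b.$$
The momentum is $p=v^\flat-\tau\cA$. With $I_j=p(K_j)$ and $I_b=\tau$, we get
$$I(z)=\tau\chi(z)+\ip{K(z)}v,\qquad I_0=\tilde\tau,\qquad I(l_E)=-\chi'(l_E)\ip{Z_E}v.$$
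For $-1\le j\le2b$, define functions on $N$ by
$$m_j=\sum_{E\text{ active}}\frac{l_E^j}{\chi'(l_E)^2|Z_E|^2},$$
adding $2U$ when $j=2b$ and $2\tilde U/\delta$ when $j=-1$. Splitting $v$ into its horizontal part $v_N$ and its part in $\cB$, equations \eqref{ham} and \eqref{integrals} become
\begin{equation}\label{reduced}
\begin{aligned}
2H&=\Big|p_N-\sum_{j=0}^bI_j\cC_j\Big|^2_{h_N}+\sum_{i,j} m_{i+j}I_iI_j,\\
2\tilde H&=\delta\Big[\ip{L_N^{-1}v_N}{v_N}+\sum_{i,j} m_{i+j-1}I_iI_j\Big].
\end{aligned}
\end{equation}
Conservation of $\tilde H$ is a polynomial identity in $(v_N,I)$. Its part of degree one in $v_N$ is \eqref{dV}, so the $m_j$ have the form \eqref{moments}. Its part of degree two says that each $\omega_j=d\cC_j$, viewed as an endomorphism, commutes with $L_N$.

To relate the $\omega_j$, let $\Theta(f,f')=-\sum_{j<b}\omega_j(f,f')K_j$ be the vertical part of the bracket of horizontal fields $f,f'$. In a Riemannian submersion, the vertical part of $\nabla_ff'$ is $\frac12\Theta(f,f')$. Evaluating $\ip{(\nabla_fL)Z_E}{f'}$ by \eqref{M1} therefore gives
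$$L\Theta(f,f')-\Theta(f,Lf')=\Omega(f,f')Z.$$
On horizontal vectors $\Omega=-\sum_{j\le b}\chi_j\omega_j$. By \eqref{K}, $LK_j=K_{j-1}+\chi_jZ$ for $0\le j\le b$, with $K_{-1}=K_b=0$. Substituting these, we find
$$\omega_{j+1}(f,f')=\omega_j(f,L_Nf'),\qquad 0\le j<b.$$

The form $\omega_0$ is closed and block diagonal on $N_1\times\dots\times N_r$. Each block is therefore a closed form $d\cA_a$ on its own factor, and we take $\cA_a=0$ if $\dim N_a=1$. On the other factors $x_a$ is constant. After shifting the $\varphi^j$ and changing gauge, we thus have $\cC_j=\sum_ax_a^j\cA_a$. So $H$ is the first Hamiltonian of \eqref{pair}. The two positivity conditions hold because the $b$ numbers $l_E$ are distinct and positive.

Finally, compare the given second system with the second Hamiltonian of \eqref{pair}. The solutions of both come from those of $H$ through $\tilde v=\delta v$ and $\tilde\tau=I_0$, so they have the same $\tilde Y$. By \eqref{reduced}, they have the same energy as a function of $(\tilde v,\tilde\tau)$, and so the same $\tilde h$ and $\tilde U$. Hence they agree up to gauge. Together with Sections 3 and \ref{sec:labels}, this proves the main result.

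\begin{theorem}
Let $n\ge3$, and let a magnetic stationary RF spacetime over $S$ share orbits with another stationary RF spacetime over $S$. Then near each point of an open dense subset of $S$, at least one of the following holds.
\begin{enumerate}
\item The spacetimes are dual in the sense of \eqref{dual}.
\item Both are Newtonian, and their Hamiltonians form a Carter pair \eqref{pair}, up to co-ordinates, gauge and a constant rescaling of $\tilde\tau$.
\end{enumerate}
Conversely, dual spacetimes have the same orbits, and every Carter pair is locally realised by two Lorentzian spacetimes that share orbits.
\end{theorem}

In the second case, $b=0$ and $r=1$ means that the two Newtonian systems differ only by constant rescalings and a constant in the potential. Any other Carter pair has a spatial symmetry or an additional quadratic first integral. In $3+1$ dimensions there are four such magnetic families:
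$$(b;\dim N_1,\dots,\dim N_r)=(0;2,1),\quad(1;2),\quad(1;1,1),\quad(2;1).$$

\section{Geometrisation and black hole orbits}

\subsection{Geometrising the RF metric for a range of energies}

At one energy, the construction of \cite{chanda} absorbs the potential $A$ of any RF spacetime into a Lorentzian metric. The theorem tells us when one Lorentzian metric can serve for an open family of orbits.

A Lorentzian spacetime is Newtonian, and duality preserves this property. So in either case of the theorem, the RF spacetime must be Newtonian. Conversely, given a Newtonian spacetime and a small open set of states with $\tau\ne0$, choose the sign of $\tau$ to be positive and subtract a large constant from $U$. Then \eqref{lorentz} has all these orbits.

Thus, locally on an open dense set, \emph{a magnetic RF spacetime shares orbits with a stationary Lorentzian one if and only if it satisfies one of the conditions \eqref{newtlist}}.

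\subsection{Kerr-Newman metric}

If $dB(w)$ vanishes on an open set only for $w=0$, the spacetime is magnetic and nowhere Newtonian. Every spacetime sharing its orbits is then locally dual to it on an open dense set. If both are real-analytic and $S$ is connected, \eqref{dual} extends to all of $S$ with a single $T$.

Consider the Kerr-Newman metric outside the ergoregion, in Boyer-Lindquist co-ordinates, with
$$\Sigma=r^2+a^2\cos^2\theta,\qquad\Delta=r^2-2Mr+a^2+Q^2,\qquad A=\frac{\varkappa r}\Sigma(dt-a\sin^2\theta\,d\phi).$$
Here $\varkappa$ is $Q$ times the specific charge of the particle. One finds
$$B(w)=\frac{a\sin^2\theta\,\left[(2Mq-\varkappa e)r-Q^2q\right]}{\Delta-a^2\sin^2\theta}\,d\phi.$$
This is closed on an open set only if the coefficient of $d\phi$ is constant. That coefficient is analytic and vanishes on the axis, so it must then be zero. For $aQ\varkappa\ne0$ this forces $w=0$. Thus the orbits of one species of charged particle determine the Kerr-Newman metric and its field up to duality, in the sense just described.

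\subsection{Kerr metric}

For $Q=0$ and $a\neq0$ the conclusion is different. Put
$$y_1=r^2+a^2,\qquad y_2=a^2\sin^2\theta,\qquad x_1=1+\epsilon y_1,\qquad x_2=1+\epsilon y_2,$$
with $\epsilon>0$. The Carter partner of Kerr with $b=1$ and these eigenvalues is
\begin{equation}\label{kerrpartner}
\begin{aligned}
\tilde g={}&\frac\Delta{\Sigma x_2}\left(x_2\,dt-a\sin^2\theta\,d\phi\right)^2-\frac{\sin^2\theta}{\Sigma x_1}\left(ax_1\,dt-y_1\,d\phi\right)^2\\
&-\frac\Sigma{x_1x_2}\left(\frac{dr^2}{x_1\Delta}+\frac{d\theta^2}{x_2}\right).
\end{aligned}
\end{equation}
It reduces to Kerr at $\epsilon=0$. For $\epsilon>0$ it is not dual to Kerr, since the ratio $g_{rr}/g_{\theta\theta}$ has changed.

The agreement of the orbits can be checked directly. Let
$$\mathcal R=\Delta p_r^2-\frac{(y_1p_t+ap_\phi)^2}\Delta,\qquad\mathcal T=p_\theta^2+\frac{(y_2p_t+ap_\phi)^2}{y_2},$$
and relate the momenta by
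$$p_r=x_1\tilde p_r,\qquad p_\theta=x_2\tilde p_\theta,\qquad p_\phi=\tilde p_\phi,\qquad p_t=\tilde p_t+\epsilon a\tilde p_\phi.$$
The two geodesic Hamiltonians are then
$$2H=\frac{\mathcal R+\mathcal T}\Sigma=-m^2,\qquad2\tilde H=\frac{x_2\mathcal R+x_1\mathcal T}\Sigma=-\tilde m^2.$$
Both Hamilton-Jacobi equations are solved by the separated relations $\mathcal R=-\mathcal K-m^2r^2$ and $\mathcal T=\mathcal K-m^2a^2\cos^2\theta$, where $\mathcal K$ is Carter's constant, provided that
\begin{equation}\label{mix}
\boxed{\ \tilde m^2=(1+\epsilon a^2)\,m^2-\epsilon\,\mathcal K,\qquad\tilde p_t=p_t-\epsilon a\,p_\phi.\ }
\end{equation}
Moreover, $\partial\tilde H/\partial\tilde p_i=x_1x_2\,\partial H/\partial p_i$ for $i=r,\theta,\phi$. So every Kerr geodesic with $\tilde m^2>0$ traces the same spatial curve as a timelike geodesic of \eqref{kerrpartner}. This calculation holds wherever $\Delta>0$, including the ergoregion. By \eqref{mix}, the orbits of one JMRF metric of Kerr are spread over a continuum of JMRF metrics of $\tilde g$.

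The metric \eqref{kerrpartner} is itself known. Put $\Xi=1+\epsilon a^2$ and $\beta^2=\epsilon\,\Xi$, and substitute
$$r=\sqrt{\Xi/\epsilon}\,\tan\beta y,\qquad a\cos\theta=\sqrt{\Xi/\epsilon}\,\tanh\beta z.$$
In the Killing co-ordinates $t-a\phi/\Xi$ and $-\phi/a$, it becomes the Wahlquist metric \cite{wahlquist} in the form of Mars \cite[eqs.\ (5)--(7)]{mars}, with $\mu_0=a_1=0$, $\nu_0=1$, $a_2=-2M$ and $Q_0=a^2/\Xi$. Thus the Kerr vacuum shares its orbits with a one-parameter family of rigidly rotating perfect fluids, whose pressure is minus one third of their energy density.

\section{Conclusion and Discussion}

I have extended the question of which spacetimes share a JMRF metric to open families of orbits of unknown energy, and answered it for magnetic spacetimes. Unless one of the conditions \eqref{newtlist} holds, the orbits determine how they are sorted into energy levels, and they determine the spacetime up to a constant $2\times2$ matrix and gauge. When one of those conditions holds, all further ambiguity is described by the Carter pairs \eqref{pair}. Through \eqref{lorentz}, the same proof solves Painlev\'e's problem for a Newtonian particle in a potential and a non-zero magnetic field.

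The classification is local and holds on an open dense set. I have not described how the normal forms join where eigenvalues of $L$ collide. The proof also needs $n\ge3$ and a timelike Killing field, although the Kerr example shows that the pairs can continue into an ergoregion. Finally, static spacetimes with no magnetic field are not covered, because there the curve \eqref{curve} loses the odd terms on which the argument rests.

\begin{thebibliography}{99}

\bibitem{gibbons} G. W. Gibbons, \emph{The Jacobi metric for timelike geodesics in static spacetimes}, Class. Quantum Grav. \textbf{33} (2016) 025004.

\bibitem{perlick} V. Perlick, \emph{The brachistochrone problem in a stationary space-time}, J. Math. Phys. \textbf{32} (1991) 3148.

\bibitem{cggmw} S. Chanda, G. W. Gibbons, P. Guha, P. Maraner and M. C. Werner, \emph{Jacobi-Maupertuis Randers-Finsler metric for curved spaces and the gravitational magnetoelectric effect}, J. Math. Phys. \textbf{60} (2019) 122501.

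\bibitem{chanda} S. Chanda, \emph{More on Jacobi metric: Randers-Finsler metrics, frame dragging and geometrisation techniques}, arXiv:1911.06321.

\bibitem{lijia} Z. Li and J. Jia, \emph{Kerr-Newman-Jacobi geometry and the deflection of charged massive particles}, Phys. Rev. D \textbf{104} (2021) 044061.

\bibitem{cgm} E. Caponio, A. V. Germinario and A. Masiello, \emph{A unified framework for photon and massive particle hypersurfaces in stationary spacetimes}, arXiv:2602.11883.

\bibitem{bm} K. Burns and V. S. Matveev, \emph{On the rigidity of magnetic systems with the same magnetic geodesics}, Proc. Amer. Math. Soc. \textbf{134} (2006) 427.

\bibitem{matveev} V. S. Matveev, \emph{On projective equivalence and pointwise projective relation of Randers metrics}, arXiv:1112.6143.

\bibitem{az} Y. M. Assylbekov and H. Zhou, \emph{Boundary and scattering rigidity problems in the presence of a magnetic field and a potential}, arXiv:1307.7449.

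\bibitem{munoz} S. Mu\~noz-Thon, \emph{Scattering rigidity for standard stationary manifolds via timelike geodesics}, arXiv:2404.09449.

\bibitem{painleve} P. Painlev\'e, \emph{M\'emoire sur la transformation des \'equations de la Dynamique}, J. Math. Pures Appl. (4) \textbf{10} (1894) 5.

\bibitem{albouy} A. Albouy and L. Zhao, \emph{Darboux inversions of the Kepler problem}, arXiv:2201.00808.

\bibitem{lc} T. Levi-Civita, \emph{Sulle trasformazioni delle equazioni dinamiche}, Ann. Mat. (2) \textbf{24} (1896) 255; English translation in Regul. Chaotic Dyn. \textbf{14} (2009) 580.

\bibitem{carter} B. Carter, \emph{Hamilton-Jacobi and Schr\"odinger separable solutions of Einstein's equations}, Commun. Math. Phys. \textbf{10} (1968) 280.

\bibitem{hoy} T. Houri, T. Oota and Y. Yasui, \emph{Generalized Kerr-NUT-de Sitter metrics in all dimensions}, arXiv:0805.0838.

\bibitem{acg} V. Apostolov, D. M. J. Calderbank and P. Gauduchon, \emph{Hamiltonian 2-forms in K\"ahler geometry, I}, J. Differential Geom. \textbf{73} (2006) 359.

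\bibitem{benenti} S. Benenti, \emph{Special symmetric two-tensors, equivalent dynamical systems, cofactor and bi-cofactor systems}, Acta Appl. Math. \textbf{87} (2005) 33.

\bibitem{topalov} P. Topalov, \emph{Geodesic compatibility and integrability of geodesic flows}, J. Math. Phys. \textbf{44} (2003) 913.

\bibitem{bmr} A. V. Bolsinov, V. S. Matveev and S. Rosemann, \emph{Local normal forms for c-projectively equivalent metrics and proof of the Yano-Obata conjecture in arbitrary signature. Proof of the projective Lichnerowicz conjecture for Lorentzian metrics}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{54} (2021) 1465.

\bibitem{bolmat} A. V. Bolsinov and V. S. Matveev, \emph{Geometrical interpretation of Benenti systems}, J. Geom. Phys. \textbf{44} (2003) 489.

\bibitem{wahlquist} H. D. Wahlquist, \emph{Interior solution for a finite rotating body of perfect fluid}, Phys. Rev. \textbf{172} (1968) 1291.

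\bibitem{mars} M. Mars, \emph{The Wahlquist-Newman solution}, Phys. Rev. D \textbf{63} (2001) 064022, arXiv:gr-qc/0101021.

\end{thebibliography}

\end{document}
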